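# A short proof of the runtime trichotomy for probabilistic pushdown automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brázdil, Kiefer, Kučera and Hutařová Vařeková proved, with quantitative bounds, that the runtime of an almost surely terminating stateless probabilistic pushdown automaton is bounded, has an exponential tail, or has a polynomial tail. We give a short, self-contained proof based on the quadratic equation for the generating function of the runtime. It needs no Perron–Frobenius theory, concentration inequality, optional stopping, normal form or complex analysis. The resulting bounds are stronger than the original ones, fully explicit, and valid for every $n\ge1$.

## 1. The theorem

A *stateless probabilistic pushdown automaton* (pBPA) consists of a finite alphabet $\Gamma$ and, for each $X\in\Gamma$, a probability distribution on the words $\alpha$ over $\Gamma$ of length at most two. We call $X\to\alpha$ a *rule* if it has positive probability. A step replaces the top symbol $X$ of a stack by a word drawn from the distribution of $X$.

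Let $T_X$ be the number of steps needed to empty a stack that initially contains just $X$. The *dependency graph* has an edge from $X$ to $Y$ if $Y$ occurs in $\alpha$ for some rule $X\to\alpha$.

As in [1], we assume that every $T_X$ is almost surely finite and that every symbol is reachable from a start symbol $X_0$. We write

- $T=T_{X_0}$, $k=|\Gamma|$ and $M=\max_X\mathbb E\,T_X$;
- $p$ for the least probability of a rule;
- $h$ for the height of the DAG of strongly connected components, that is, the largest number of components met by a path.

The following is the main theorem of [1].

**Theorem A.** *One of the following holds.*

1. $\mathbb P(T\ge 2^k)=0$.
2. $\mathbb E\,T<\infty$, *and for all* $n\ge2\,\mathbb E\,T$,
$$p^n\le \mathbb P(T\ge n)\le \exp\Big(1-\frac n{8M^2}\Big).$$
3. $\mathbb E\,T=\infty$, *and there are* $c>0$ *and* $n_0$ *such that for all* $n\ge n_0$,
$$\frac c{\sqrt n}\le \mathbb P(T\ge n)\le \frac{d_1}{n^{d_2}},\qquad\text{where}\quad d_1=\frac{18hk}{p^{3k}},\quad d_2=\frac1{2^{h+1}-2}.$$

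We prove it in the following stronger form.

**Theorem B.** *Let $K=p^{-4k}$. The following hold for every integer $n\ge1$.*

**(a)** *If the dependency graph is acyclic, then $T<2^k$. Otherwise $\mathbb P(T\ge n)\ge p^{n-1}$.*

**(b)** *If $\mathbb E\,T<\infty$, then $M<\infty$ and $\mathbb P(T\ge n)\le\frac32\,e^{-n/(6M^2)}$.*

**(c)** *If $\mathbb E\,T=\infty$, then $\mathbb P(T\ge n)\ge p^{k-1}/\sqrt{20n}$.*

**(d)** *If $\mathbb E\,T=\infty$, then $\mathbb P(T\ge n)\le 2K\,(Kn)^{-1/2^h}$.*

**Theorem B implies Theorem A.** Only the upper bound in case 3 needs a comment. Put $\theta=2^hd_2\in(0,1]$, so that $(1-2^{-h})\theta=\frac12$. By (d),
$$\mathbb P(T\ge n)\le \mathbb P(T\ge n)^\theta\le 2K^{1/2}n^{-d_2}=2p^{-2k}n^{-d_2}\le d_1n^{-d_2}.$$
Thus Theorem A holds with $n_0=1$ and $c=p^{k-1}/\sqrt{20}$.

## 2. Previous work and what is new

The only complete earlier proof of Theorem A that I know is the one in [1]. That paper also gives, for each $h$, an example whose tail is $\Omega(n^{-1/2^h})$. So the exponent in (d) is optimal. Boreale, Collodi and Pompa Di Gregorio [2] recently obtained sharper bounds for a class of one-counter programs by singularity analysis.

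It is known that each critical component contributes one square root to the generating function, and I do not claim the exponent $2^{-h}$ as a discovery.

- Banderier and Drmota [3] prove that positive algebraic systems have dyadic critical exponents.
- Vatutin [4, §2] derives the iterated square roots for branching processes with a chain of critical types. See also Sornette, Lippiello and Petrillo [5].
- Stewart, Etessami and Yannakakis [6, §§3–4] prove an explicit square-root perturbation bound for strongly connected monotone polynomial systems, and iterate it over the components. Their bound is more general than Lemma 3 below and could replace it, with other constants. They describe its proof as "quite involved".

The contribution here is the proof, together with the explicit bounds of Theorem B. The two main simplifications are the direct proof of Lemma 3 and a proof of (c) that does not use the upper bound.

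| Bound | Proof in [1] | Proof here |
|---|---|---|
| Exponential upper | A martingale and Azuma's inequality | One vector substituted into a quadratic map |
| Polynomial lower | Perron–Frobenius theory, a normal form, a differentiated optional-stopping identity, and series estimates that use the upper bound | A third moment and Hölder's inequality |
| Polynomial upper | Perron–Frobenius theory, a normal form, exponential martingales, optional stopping, limit computations, and an induction with a reordered stack | One inequality per component, applied inductively |

Several ingredients are borrowed. Lemmas 1 and 2 are classical facts about branching processes [7, 8], and their proofs are included. Winkler and Katoen [9] relate vectors like those in Lemma 1 to finiteness of the expected runtime. Weighting the stack by an eigenvector is an idea used in [1]. No result from the references is assumed in the proof of Theorem B.

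## 3. The derivation tree and part (a)

A run from $X$ is the depth-first traversal of a random tree. The root is labelled $X$. Each node independently draws a rule for its label, and the letters on the right-hand side become its children. Then $T_X$ is the number of nodes.

Suppose there is an edge from $X$ to $Y$. With probability at least $p$ the root uses a fixed rule containing $Y$, and the subtree below that $Y$ has size distributed as $T_Y$. Hence $\mathbb P(T_X\ge n+1)\ge p\,\mathbb P(T_Y\ge n)$. Along a walk of length $\ell$ from $X$ to $Y$ this gives
$$\mathbb P(T_X\ge n+\ell)\ge p^\ell\,\mathbb P(T_Y\ge n).\tag{1}$$
A shortest walk has length at most $k-1$, so
$$\mathbb P(T_X\ge n)\ge p^{k-1}\,\mathbb P(T_Y\ge n)\qquad\text{whenever $Y$ is reachable from $X$.}\tag{2}$$

**Proof of (a).** If the graph is acyclic, no label repeats along a branch. The tree then has at most $k$ generations, and so at most $2^k-1$ nodes. Otherwise a cycle is reachable from $X_0$, so there is a walk of length $n-1$ from $X_0$ to some $Y$. By (1), $\mathbb P(T\ge n)\ge p^{n-1}\,\mathbb P(T_Y\ge1)=p^{n-1}$. ∎

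## 4. The generating function and part (b)

Vectors are compared coordinatewise, $\mathbf 1$ is the all-ones vector, and $\|\cdot\|$ is the maximum norm. For $x\in\mathbb R^\Gamma$ define
$$F(x)_X=\sum_\alpha \mathbb P(X\to\alpha)\prod_{Y\in\alpha}x_Y,\qquad (Ax)_X=\sum_\alpha \mathbb P(X\to\alpha)\sum_{Y\in\alpha}x_Y,$$
where letters are counted with multiplicity. The matrix $A$ is nonnegative, its row sums are at most $2$, and $A_{XY}\ge p$ for every edge from $X$ to $Y$.

Put $Q(y)_X=\sum_{Y,Z}\mathbb P(X\to YZ)\,y_Yy_Z$. Since rules have length at most two,
$$F(\mathbf 1+y)=\mathbf 1+Ay+Q(y),\qquad \|Q(y)\|\le\|y\|^2.\tag{3}$$

For $z>0$ let $f(z)_X=\mathbb E\,z^{T_X}$. Conditioning on the rule at the root gives $f(z)=zF(f(z))$.

**Lemma 1.** *If $x\in[0,\infty)^\Gamma$ and $zF(x)\le x$, then $f(z)\le x$.*

*Proof.* Let $x^{(i)}_X=\mathbb E[z^{T_X};\ \text{the tree has at most $i$ generations}]$. Then $x^{(0)}=0$ and $x^{(i+1)}=zF(x^{(i)})$. As $F$ is monotone on nonnegative vectors, $x^{(i)}\le x$ by induction. The tree is almost surely finite, so $x^{(i)}\uparrow f(z)$. ∎

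**Proof of (b).** Let $\mu_X=\mathbb E\,T_X$. Summing (2) over $n$ gives $M\le p^{1-k}\,\mathbb E\,T<\infty$. Also $M\ge1$, and conditioning on the first rule gives $\mu=\mathbf 1+A\mu$.

Take $x=\mathbf 1+\mu/(2M^2)$, so that $x\le\frac32\mathbf 1$. By (3),
$$F(x)\le x-\frac{\mathbf 1}{2M^2}+\frac{\mathbf 1}{4M^2}\le\Big(1-\frac1{6M^2}\Big)x\le e^{-1/(6M^2)}\,x.$$
Lemma 1 gives $\mathbb E\,e^{T/(6M^2)}\le\frac32$, and Markov's inequality gives (b). ∎

## 5. The lower bound (c)

In this section and the next, $\mathbb E\,T=\infty$. For $0<\varepsilon<1$ put $v=\mathbf 1-f(1-\varepsilon)$, that is,
$$v_X=\mathbb E\big[1-(1-\varepsilon)^{T_X}\big]=\varepsilon\sum_{n\ge1}(1-\varepsilon)^{n-1}\,\mathbb P(T_X\ge n)\ \in(0,1].\tag{4}$$
By (3), the equation $\mathbf 1-v=(1-\varepsilon)F(\mathbf 1-v)$ becomes
$$Av-v=Q(v)-\varepsilon F(\mathbf 1-v),\qquad\text{where } 0\le F(\mathbf 1-v)\le\mathbf 1.\tag{5}$$

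**Proof of (c).** Let $\varepsilon\downarrow0$. By (4), $v\to0$ because every $T_X$ is almost surely finite, while $v_{X_0}/\varepsilon\to\mathbb E\,T=\infty$. So (5) gives
$$\frac{\|Av-v\|}{\|v\|}\le\|v\|+\frac{\varepsilon}{\|v\|}\longrightarrow0.$$
A limit point $u$ of $v/\|v\|$ therefore satisfies $Au=u$, $0\le u\le\mathbf 1$, and $u_Y=1$ for some $Y$.

Give each symbol $X$ the weight $u_X$ and run the automaton from $Y$. Let $W_i\ge0$ be the total weight of the stack after $i$ steps, with $W_i=0$ for $i\ge T_Y$. The increment $D_i=W_{i+1}-W_i$ satisfies $|D_i|\le2$. Since $Au=u$, it has mean zero given the past. Hence $\mathbb E\,W_i=W_0=1$, and
$$\mathbb E\,W_{i+1}^3-\mathbb E\,W_i^3=3\,\mathbb E[W_i^2D_i]+3\,\mathbb E[W_iD_i^2]+\mathbb E\,D_i^3\le0+12+8=20.$$
Thus $\mathbb E\,W_{n-1}^3\le20n$. As $W_{n-1}=0$ unless $T_Y\ge n$, Hölder's inequality gives
$$1=(\mathbb E\,W_{n-1})^3\le \mathbb E\,W_{n-1}^3\cdot\mathbb P(T_Y\ge n)^2\le20n\,\mathbb P(T_Y\ge n)^2.$$
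Now apply (2) with $X=X_0$. ∎

## 6. The upper bound (d)

Since $T$ is almost surely finite but has infinite mean, it is not deterministic. So some symbol has at least two rules, and $p\le\frac12$.

For a nonempty set $S\subseteq\Gamma$, let $A_S$ be the restriction of $A$ to $S\times S$.

**Lemma 2.** *There is no $u\in[0,\infty)^S$ such that every coordinate of $(A_S-I)u$ is positive.*

*Proof.* Such a $u$ is nonzero. Extend it by zero to $\Gamma$ and put $x=\mathbf 1-tu$. For small $t>0$ we have $x\in[0,1]^\Gamma$ and, by (3),
$$F(x)_X\le1-t(A_Su)_X+t^2\|u\|^2\le x_X\qquad\text{for }X\in S.$$
For $X\notin S$ we have $F(x)_X\le1=x_X$. Lemma 1 with $z=1$ gives $\mathbf 1=f(1)\le x$, contradicting $u\ne0$. ∎

**Lemma 3.** *Let $S$ be a strongly connected component and let $m\ge\varepsilon$. Suppose that $v_Y\le m$ for every $Y\notin S$ that receives an edge from $S$. Then $v_X\le\sqrt{Km}$ for all $X\in S$.*

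*Proof.* Let $v_S$ be the restriction of $v$ to $S$, and let $r\in(0,1]$ be its least coordinate. For $X\in S$, let $q_X$ be the probability that the word replacing $X$ has no letter in $S$, and $b_X$ the probability that it has two.

Letters outside $S$ contribute at most $2m$ to $(Av)_X$, and $Q(v)_X\ge r^2b_X$. So (5) gives
$$(A_S-I)\,v_S\ge r^2b-3m\mathbf 1.$$
The expected number of letters in $S$ is $1+b_X-q_X$, so
$$(A_S-I)\,\mathbf 1=b-q.$$
Subtracting $r^2$ times this identity eliminates $b$. The vector $w=v_S-r^2\mathbf 1$ is nonnegative and satisfies
$$(A_S-I)\,w\ge r^2q-3m\mathbf 1.\tag{6}$$

Some $Z\in S$ has $q_Z\ge p$. Otherwise every node labelled in $S$ would have a child labelled in $S$, and a tree rooted in $S$ would be infinite. Every $X\in S$ reaches $Z$ by a path in $S$ of some length $\ell$ with $0\le\ell\le k-1$, and then $(A_S^\ell q)_X\ge p^{\ell+1}\ge p^k$. The row sums of $A_S$ are at most $2$. Therefore $B=I+A_S+\dots+A_S^{k-1}$ satisfies
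$$Bq\ge p^k\mathbf 1,\qquad B\mathbf 1\le2^k\mathbf 1.$$

The matrix $B$ is nonnegative and commutes with $A_S$. Applying it to (6) gives
$$(A_S-I)\,Bw\ge\big(r^2p^k-3m\,2^k\big)\mathbf 1.$$
Since $Bw\ge0$, Lemma 2 forces $r^2\le3m\,(2/p)^k$.

Finally, (2) and (4) give $r\ge p^{k-1}v_X$ for every $X\in S$. As $p\le\frac12$,
$$v_X^2\le p^{2-2k}\cdot3m\,(2/p)^k=3p^2\,(2p)^k\,Km\le Km.\qquad∎$$

**Proof of (d).** Put $m_j=K(\varepsilon/K)^{1/2^j}$. Then
$$\varepsilon=m_0\le m_1\le\cdots\qquad\text{and}\qquad m_j=\sqrt{Km_{j-1}}.$$
Define the *height* of a component as the largest number of components met by a path starting in it. An edge leaving a component enters one of smaller height. By induction on $j\ge1$, Lemma 3 with $m=m_{j-1}$ shows that $v_X\le m_j$ on every component of height $j$. In particular $v_{X_0}\le m_h$.

Part (d) is trivial for $n=1$. For $n\ge2$ take $\varepsilon=1/n$. On the event $T\ge n$ we have $1-(1-\varepsilon)^T\ge1-e^{-1}\ge\frac12$. So (4) gives
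$$\mathbb P(T\ge n)\le2v_{X_0}\le2m_h=2K\,(Kn)^{-1/2^h}.\qquad∎$$

This completes the proof of Theorem B, and hence of Theorem A.

**Remark (control states).** Section 3 of [1] shows that the runtime of a general probabilistic pushdown automaton, conditioned on termination in a given control state, has the law of $T_X$ in an almost surely terminating pBPA, provided that event has positive probability. Theorem B therefore applies to general automata in the same way as Theorem A.
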